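\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathsf{R}}
\newcommand{\Lat}{\mathsf{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\ev}[2]{[\![#1]\!]_{#2}}
\newcommand{\vx}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The natural join and inner union are not finitely based]{The equational theory of\\ the natural join and inner union\\ is not finitely based}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Database tables form a lattice under the natural join and the inner union. Santocanale proved that the equations valid in these relational lattices form a decidable set, and left open whether they have a finite basis.

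We prove that they do not. Indeed, they do not follow from any set of universal sentences that use boundedly many variables and hold in the finite relational lattices, even if the header constant is allowed. We also prove that it is undecidable whether a finite lattice satisfies all these equations. The same is true of the equations of tables with just three columns over an infinite domain, which therefore have no finite basis either.

On the positive side, we give a complete equational axiomatization in the signature with the header constant. It consists of the laws of bounded lattices, two known equations, and one schema indexed by pairs of trees.
\end{abstract}

\maketitle

\section{Introduction}

Consider a table listing lecturers with their courses, and another listing courses with their rooms. Their \emph{natural join} is the table of triples (lecturer, course, room) that are consistent with both. Their \emph{inner union} keeps only the shared column, and lists the courses mentioned in either table. Tropashko and Spight \cite{Tro,ST} observed that these operations are the meet and the join of a lattice, and suggested using lattice theory to reason about queries. The \emph{relational lattice} $\R(D,A)$ consists of all tables with column names in $A$ and values in $D$. An equation valid in all these lattices is a rule for rewriting queries that is correct for every database schema. We write $\V$ for the variety defined by these equations.

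Finite sets of axioms were proposed by Litak, Mikul\'as and Hidders \cite{LMH}, who used quasiequations and an extra \emph{header constant} $H$, and by Santocanale \cite{San16} in the pure lattice signature. The quasiequational theory turned out to be undecidable \cite{LMH,San17}. It has no finite basis, because embeddability of a finite lattice into a relational lattice is undecidable \cite{San17}. The equational theory, in contrast, is decidable \cite{San18}. The latter paper asks whether it has a finite basis and, failing that, for a complete deductive system.

We answer both questions, and we show that the finite models of the theory cannot be recognized. Our main results are the following.
\begin{itemize}
\item Theorem~\ref{thm:nfb}: \emph{for every $k$ there is a finite lattice outside $\V$ whose $k$-generated sublattices all embed into finite relational lattices.} So $\V$ has no basis in finitely many variables. Allowing quasiequations, or the constant $H$, does not help.
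\item Theorem~\ref{thm:undec}: \emph{no algorithm separates the finite lattices that embed into $\R(\N,\{1,2,3\})$ from the finite lattices outside $\V$.} So every variety between the one generated by this lattice and $\V$ has undecidable membership for finite lattices, and has no finite basis.
\item Theorem~\ref{thm:basis}: \emph{in the signature with $H$, the equational theory is axiomatized over bounded lattices by two equations and one explicit schema.}
\end{itemize}

The first result shows that the systems of \cite{LMH,San16} miss some valid equations, and that no finite addition can repair them. The second strengthens the undecidability of embeddability \cite{San17}, and shows that undecidability is already present in the models of the decidable part of the theory. Membership in $\V$ is a different problem from embeddability: we show that the quasivariety generated by the relational lattices is strictly smaller than $\V$ (Proposition~\ref{prop:quasi}), which settles a question of \cite{LMH}.

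Our main tool is a description of the finite frames whose lattice, as constructed in \cite{San17}, belongs to $\V$ (Theorem~\ref{thm:trees}). The condition is a form of arc consistency \cite{Mack}. Its proof combines the tableaux of \cite{San18} with iterated terms in the style of McKenzie \cite{McK}. Several other ideas are borrowed. Refuting a finite basis by lattices whose small sublattices are representable is the method of Haiman \cite{Hai}. Our examples stretch the cube property of three-dimensional modal logic \cite{GKWZ} and add a parity twist as in \cite{CFI}. The tiling construction adapts that of Hirsch and Hodkinson \cite{HH}, and we pass to frames of triples as in \cite{HHK}. What is new there is that equations of pure lattice theory already detect the failure to tile. The completeness proof uses canonical databases \cite{CM,SY}. Finally, the closest earlier non-finite basis theorem is that of Hodkinson and Mikul\'as \cite{HM}, for reducts of cylindric algebras with intersection and cylindrifications. There each column has its own operation, whereas a lattice term cannot name a column.

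Sections~\ref{sec:notions} and~\ref{sec:rel} fix the notation. Section~\ref{sec:frames} describes the frames whose lattice is in $\V$. The three main theorems are proved in Sections~\ref{sec:nfb}, \ref{sec:undec} and~\ref{sec:basis}, which are independent of each other. Section~\ref{sec:concl} lists some open problems.

\section{Elementary notions on lattices and equations}
\label{sec:notions}

We refer to \cite{DP,BS} for lattices and universal algebra. The \emph{pure} signature is $(\land,\vee)$, and the \emph{extended} signature is $(\land,\vee,\bot,\top,H)$. An inclusion $t\le s$ abbreviates the equation $t\vee s=s$, and every equation amounts to two inclusions. A \emph{basis} of a variety is a set of equations defining it.

Finite lattices are given to algorithms by their operation tables. If a variety has a finite basis, then membership of finite lattices in it is decidable. We write $\Z_2$ for the field with two elements.

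\section{The relational lattices $\R(D,A)$}
\label{sec:rel}

We use the presentation of \cite{LMH,San18}. Let $A$ be a set and $D$ a nonempty set. For $f,g\in D^A$ put
\[
\delta(f,g):=\{a\in A\mid f(a)\ne g(a)\}.
\]
A set $Y\subseteq D^A$ is \emph{$\alpha$-closed}, where $\alpha\subseteq A$, if $g\in Y$ and $\delta(f,g)\subseteq\alpha$ imply $f\in Y$. The lattice $\R(D,A)$ consists of the pairs $x=(\alpha,Y)$ with $Y$ $\alpha$-closed, ordered componentwise. Such a pair stands for the table obtained by restricting the members of $Y$ to $A\setminus\alpha$. We call $\fr(x):=\alpha$ the set of \emph{free columns} of $x$, and the members of $Y$ its \emph{rows}.

Meets are componentwise intersections. The join of $(\alpha,Y)$ and $(\beta,Z)$ consists of $\alpha\cup\beta$ and the $(\alpha\cup\beta)$-closure of $Y\cup Z$. Thus $\fr$ is a lattice homomorphism onto the powerset of $A$. The constants are $\bot=(\emptyset,\emptyset)$, $\top=(A,D^A)$ and $H=(A,\emptyset)$.

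An equation is \emph{valid} if it holds in every $\R(D,A)$. The valid pure equations define $\V$, and the valid extended equations define a variety $\V_H$.

\begin{lemma}[see \cite{San16}]\label{lem:join}
A function $f$ is a row of $x\vee y$ if and only if $\delta(f,g)\subseteq\fr(y)$ for some row $g$ of $x$, or $\delta(f,g)\subseteq\fr(x)$ for some row $g$ of $y$. In particular, if $\fr(x)=\fr(y)$, then every row of $x\vee y$ is a row of $x$ or of $y$.
\end{lemma}
\begin{proof}
The rows of $x\vee y$ are the $f$ with $\delta(f,g)\subseteq\fr(x)\cup\fr(y)$ for a row $g$ of $x$ or of $y$. If $g$ is a row of $x$, it remains one when we overwrite it by $f$ on $\fr(x)$. The other case is symmetric.
\end{proof}

When convenient we give $D$ an arbitrary abelian group structure and add rows pointwise.

\section{Lattices from frames}
\label{sec:frames}

In this section $A$ is finite and nonempty. Its elements are also called \emph{directions}.

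\subsection{The lattice of a frame}

A \emph{frame} is a nonempty set $F$ with an equivalence relation $\sim_a$ for each $a\in A$. A subset of $F$ is \emph{$\alpha$-closed} if it is a union of $\sim_a$-classes for each $a\in\alpha$. As in \cite{San17}, $\Lat(F)$ is the lattice of pairs $(\alpha,Y)$ with $Y$ $\alpha$-closed. Operations, constants, rows and free columns are defined as above.

A \emph{box} is a frame $\prod_{a\in A}D_a$ in which $p\sim_a q$ means that $p$ and $q$ agree outside $a$. We have $\Lat(D^A)=\R(D,A)$. A \emph{cover} is a surjection between frames that maps each $\sim_a$-class onto a $\sim_a$-class, that is, a surjective p-morphism.

\begin{lemma}\label{lem:cover}
If $F$ is covered by the box $\prod_a D_a$, and $D$ maps onto every $D_a$, then $\Lat(F)$ embeds into $\R(D,A)$ in the extended signature.
\end{lemma}
\begin{proof}
By composition we get a cover $\psi:D^A\to F$. The map $\psi^{-1}$ is injective on subsets. It commutes with unions, intersections and saturation under each $\sim_a$, hence with $\alpha$-closure. So $(\alpha,Y)\mapsto(\alpha,\psi^{-1}(Y))$ is an embedding.
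\end{proof}

\subsection{Trees and their spreads}

\begin{definition}
A \emph{tree} is a sequence $p_0,\dots,p_m$ of $A$-indexed tuples, called \emph{nodes}, in which each $i>0$ has a parent $i^-<i$ and a direction $a_i$ such that
\begin{itemize}
\item $p_i$ and $p_{i^-}$ agree outside $a_i$;
\item $p_i(a_i)\neq p_l(a_i)$ for all $l<i$.
\end{itemize}
We say that $i$ \emph{creates} the value $p_i(a_i)$. The \emph{box of the tree} is $P:=\prod_a\{p_i(a)\mid i\le m\}$.

A \emph{labelling} in a frame $F$ is a sequence $\lambda_0,\dots,\lambda_m\in F$ with $\lambda_i\sim_{a_i}\lambda_{i^-}$ for $i>0$. A \emph{spread} of the labelled tree is a family of nonempty sets $Z(p)\subseteq F$, $p\in P$, such that
\begin{itemize}
\item $Z(p_i)=\{\lambda_i\}$ for all $i$;
\item if $p\sim_a q$, each member of $Z(p)$ is $\sim_a$-related to a member of $Z(q)$.
\end{itemize}
\end{definition}

Every value in the $a$-th factor of $P$, other than $p_0(a)$, is created by exactly one index of direction $a$.

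To a tree we attach pure terms in the variables $x_0,\dots,x_m$ and $y_a$, $a\in A$. Put $y:=\bigvee_a y_a$ and $e:=\bigwedge_i(x_i\vee y)$. For $i\le m$, $p\in P$ and $k\geq 0$, define
\begin{align*}
t_i&:=x_i\land e\land\bigwedge_{l^-=i}(t_l\vee y_{a_l}),\\
s^0_p&:=\begin{cases}x_i&\text{if }p=p_i,\\ x_0\vee y&\text{if $p$ is not a node,}\end{cases}
\qquad
s^{k+1}_p:=s^k_p\land\bigwedge_{a\in A}\ \bigwedge_{q\sim_a p}(s^k_q\vee y_a).
\end{align*}
Empty meets are omitted.

\begin{lemma}\label{lem:valid}
The inclusion $t_0\le s^k_{p_0}\vee y$ is valid for every tree and every $k$.
\end{lemma}
\begin{proof}
Fix a valuation in some $\R(D,B)$ and identify terms with their values. Let $r$ be the right-hand side, and put $\xi:=\bigcap_i\fr(x_i)$. By induction $\xi\subseteq\fr(s^k_p)$ for all $k,p$. Hence, for all $i$,
\[
\fr(t_i)\subseteq\fr(e)=\xi\cup\fr(y)\subseteq\fr(r).
\]
It remains to show that every row $f_0$ of $t_0$ is a row of $r$.

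We try to choose, successively, rows $f_i$ of $t_i$ with $\delta(f_{i^-},f_i)\subseteq\fr(y_{a_i})$. Suppose that this fails at $i$. As $f_{i^-}$ is a row of $t_i\vee y_{a_i}$, Lemma~\ref{lem:join} gives a row $g$ of $y_{a_i}$ with $\delta(f_{i^-},g)\subseteq\fr(t_i)$. Then $g$ is a row of $r$ and $\delta(f_0,g)\subseteq\fr(y)\cup\fr(t_i)\subseteq\fr(r)$, so we are done.

Suppose instead that all the $f_i$ have been chosen. Define maps $g_a$ from the $a$-th factor of $P$ to $D^B$ by
\[
g_a(p_0(a)):=0,\qquad g_{a_i}(p_i(a_i)):=g_{a_i}(p_{i^-}(a_i))+f_i-f_{i^-}.
\]
The values of $g_a$ vanish outside $\fr(y_a)$. Put $g(p):=f_0+\sum_a g_a(p(a))$. Then $g(p_i)=f_i$ and $\delta(g(p),f_0)\subseteq\fr(y)$, so $g(p)$ is a row of $s^0_p$. Moreover $p\sim_a q$ implies $\delta(g(p),g(q))\subseteq\fr(y_a)$. By induction $g(p)$ is a row of every $s^k_p$. In particular $f_0=g(p_0)$ is a row of $r$.
\end{proof}

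\begin{theorem}\label{thm:trees}
For a finite frame $F$ the following are equivalent:
\begin{enumerate}
\item $\Lat(F)\in\V$;
\item every tree labelled in $F$ has a spread;
\item $\Lat(F)\in\V_H$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (3) implies (1).

Assume (1) and consider a labelled tree. Evaluate $x_i$ as $(\emptyset,\{\lambda_i\})$ and $y_a$ as $(\{a\},\emptyset)$. All labels are rows of $e$, since they are connected in $F$. By downward induction, $\lambda_i$ is a row of $t_i$. The sequences $(s^k_p)_k$ decrease, so they reach limits $z_p$. These satisfy
\begin{equation}\label{eq:limit}
z_{p_i}\le x_i,\qquad z_p\le z_q\vee y_a\quad\text{whenever }p\sim_a q.
\end{equation}
By Lemma~\ref{lem:valid}, $z_{p_0}\vee y$ has a row. Since $y$ has none, $z_{p_0}$ has one. By \eqref{eq:limit} and the connectedness of $P$, every $z_p$ has one.

Suppose that $b\in\fr(z_p)$. Applying \eqref{eq:limit} in the directions other than $b$, we get $b\in\fr(z_q)$ whenever $q(b)=p(b)$. Some such $q$ is a node $p_i$, which contradicts $\fr(x_i)=\emptyset$. So $z_p$ has the form $(\emptyset,Z(p))$, and \eqref{eq:limit} says that $Z$ is a spread.

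Assume (2). Let $t\le s$ be a valid extended inclusion and $\nu$ a valuation in $\Lat(F)$. The inclusion holds for the free columns, since these are computed in a homomorphic image of $\R(D,A)$. Let $\lambda_0$ be a row of $\ev{t}{\nu}$.

We grow a labelled tree together with \emph{tasks} $(i,u)$, where $u$ is a subterm of $t$ and $\lambda_i$ is a row of $\ev{u}{\nu}$. We start from the task $(0,t)$. A task $(i,u_1\land u_2)$ produces $(i,u_1)$ and $(i,u_2)$. For a task $(i,u_1\vee u_2)$, choose a path in $F$ from $\lambda_i$ to a row of some $\ev{u_j}{\nu}$, with all directions in $\fr(\ev{u_1\vee u_2}{\nu})$. Attach a copy of this path at $p_i$, creating a new value at each step, and produce $(l,u_j)$, where $p_l$ is its endpoint. The process terminates.

Let $P$ be the box of this tree and $Z$ a spread. Define $\kappa:\Lat(F)\to\Lat(P)$ by
\[
\kappa(\alpha,Y):=(\alpha,\{p\mid Z(p)\subseteq Y\}).
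\]
As $Z$ is a spread, $\kappa$ is well defined and preserves meets and constants. Being monotone, it satisfies $\kappa(x)\vee\kappa(x')\le\kappa(x\vee x')$. So $\ev{u}{\kappa\nu}\le\kappa(\ev{u}{\nu})$ for every term $u$, and the two sides have the same free columns. Induction on $u$ shows that $p_i$ is a row of $\ev{u}{\kappa\nu}$ for each task $(i,u)$. By Lemma~\ref{lem:cover}, $t\le s$ holds in $\Lat(P)$. Hence $p_0$ is a row of $\kappa(\ev{s}{\nu})$, that is, $\lambda_0$ is a row of $\ev{s}{\nu}$.
\end{proof}

\subsection{Membership and embeddability}

As a first application, we separate these two notions.

\begin{proposition}\label{prop:quasi}
In either signature, the quasivariety generated by the relational lattices is not a variety.
\end{proposition}
\begin{proof}
Let $A=\{1,2,3,4\}$. Let $F$ consist of the pairs $(s,c)\in\{0,1\}^A\times\Z_2^A$ such that $\sum_a c_a$ is $1$ if $s=1111$ and is $0$ otherwise. We say that $(s,c)$ lies \emph{over} $s$. Put $(s,c)\sim_a(s',c')$ if $s,s'$ agree outside $a$ and $c_a=c'_a$. This frame is connected.

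We first show that $\Lat(F)\in\V_H$. Consider a tree with labels $(s^i,c^i)$ and box $P$. Call the $\sim_a$-classes of $P$ \emph{$a$-lines}. By induction along the tree, $s^i_a$ depends only on $p_i(a)$, and $c^i_a$ depends only on the $a$-line of $p_i$. So each $p\in P$ determines a tuple $s(p)$, and each line meeting the tree carries a bit. Let $Z(p)$ consist of the $(s(p),c)\in F$ such that $c_a$ is the bit of the $a$-line of $p$ whenever this line meets the tree.

We claim that a point $p$ lying on three lines that meet the tree is a node. (This is the conformality of acyclic hypergraphs \cite{BFMY}.) Suppose $p\neq p_0$, and let $i$ be the greatest index creating a coordinate of $p$. For $b\ne a_i$, one of the three lines contains a node $p_l$ that agrees with $p$ at $a_i$ and at $b$. This node is $p_i$ or a descendant of it. By the choice of $i$, no step from $p_i$ to $p_l$ has direction $b$. So $p_i(b)=p(b)$ for all $b$, which proves the claim.

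Thus, if $p$ is not a node, at least two bits $c_a$ are unprescribed, and each of them takes both values on $Z(p)$. It follows that $Z$ is a spread.

Now let $\varphi:\Lat(F)\to\R(D,B)$ be a homomorphism of pure lattices. We show that $\varphi(\top)=\varphi(H)$. As $\Lat(F)$ is finite, this is expressed by a pure quasiequation that holds in all relational lattices and fails in $\Lat(F)$.

Write $\lambda$ for $(\emptyset,\{\lambda\})$ and $a$ for $(\{a\},\emptyset)$. Put $\eta:=\fr\varphi(H)=\bigcup_a\fr\varphi(a)$. For $\lambda\neq\mu$ in $F$ we have $\mu\vee H=\top$ and $\lambda\land\mu=\lambda\land H=\bot$. By distributivity of powersets, $\fr\varphi(\lambda)=\fr\varphi(\bot)$, and so $\fr\varphi(\top)=\eta$.

Suppose that $f$ is a row of $\varphi(\top)$ but not of $\varphi(H)$. Then no $g$ with $\delta(f,g)\subseteq\eta$ is a row of $\varphi(H)$, or of $\varphi(\bot)$. Pick $\mu$ over $0000$ and $\mu'$ over $1111$. Lemma~\ref{lem:join} gives rows $g$ of $\varphi(\mu)$ and $g'$ of $\varphi(\mu')$ that agree with $f$ outside $\eta$. Write $g'-g=\sum_a d_a$, with $d_a$ vanishing outside $\fr\varphi(a)$, and put $g_s:=g+\sum_{s_a=1}d_a$. Then $g_s$ is a row of the image of
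\[
\Bigl(\mu\vee\bigvee_{s_a=1}a\Bigr)\land\Bigl(\mu'\vee\bigvee_{s_a=0}a\Bigr).
\]
This element is therefore not $\bot$, and it is a join of points over $s$. By Lemma~\ref{lem:join}, $g_s$ is a row of $\varphi(\lambda_s)$ for some $\lambda_s=(s,c^s)$. If $s,s'$ differ only at $a$, then $g_s$ is a row of $\varphi(\lambda_s\land(\lambda_{s'}\vee a))$. So this meet is not $\bot$, which means that $c^s_a=c^{s'}_a$. The terms of $\sum_{s,a}c^s_a$ thus cancel in pairs, whereas this sum is $1$ by the definition of $F$.
\end{proof}

\section{Failures that need many variables}
\label{sec:nfb}

Few generators can distinguish only few columns. We therefore look for a frame with a defect that disappears as soon as two columns out of many are treated as one.

\subsection{The frames $F^0$ and $F^1$}

Let $n\ge3$ and $A:=\{u,v,1,\dots,n\}$. A \emph{vertex} is an element $s$ of $\{0,1\}^A$. It has \emph{level} $j$, where $0\le j\le n$, if $(s_1,\dots,s_n)=1^j0^{n-j}$. The other vertices have no level. We write $\vx{s_us_v}{j}$ for the four vertices of level $j$.

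For each level $j$, let $K_j$ be the space of vectors $c\in\Z_2^A$ that vanish outside $N_j$ and satisfy the indicated equations:
\begin{align*}
N_0&:=\{u,v,1\}, & c_u+c_v+c_1&=0;\\
N_j&:=\{u,v,j,j+1\}, & c_u=c_v&=c_j+c_{j+1}\qquad(0<j<n);\\
N_n&:=\{u,v,n\}, & c_u+c_v+c_n&=0.
\end{align*}
The points of $F^0$ \emph{over} $s$ are the pairs $(s,c)$ with $c\in K_j$ if $s$ has level $j$, and with $c=0$ if $s$ has no level. The frame $F^1$ differs only over $\vx{11}{n}$, where we require $c_u+c_v+c_n=1$ instead. In both frames,
\[
(s,c)\sim_a(s',c')\quad\text{if $s,s'$ agree outside $a$ and }c_a=c'_a.
\]
We write $e_a$ for the unit vectors of $\Z_2^A$.

Let $s,s'$ differ exactly at $a$. The bit $c_a$ has the same range over $s$ as over $s'$: it is $\Z_2$ if both vertices have a level, and $\{0\}$ otherwise. So, in both frames,
\begin{equation}\label{eq:move}
\text{each point over $s$ is $\sim_a$-related to a point over $s'$.}
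\end{equation}

\begin{lemma}\label{lem:F0}
The frame $F^0$ is covered by a finite box.
\end{lemma}
\begin{proof}
Let $W$ be the set of sequences $w=(w^0,\dots,w^n)$ with $w^j\in K_j$ and with $w^{j-1}_j=w^j_j$ for $1\le j\le n$. Put $w(s):=w^j$ if $s$ has level $j$, and $w(s):=0$ if $s$ has no level. Then $w(s)_a=w(s')_a$ whenever $s,s'$ agree outside $a$. Let $W_a$ consist of the $w\in W$ with $w^j_a=0$ for all $j$.

We claim that if $(s,c)\in F^0$ and $c_a=0$, then $c=w(s)$ for some $w\in W_a$. We may suppose that $c\ne0$, so that $s$ has a level $j$. Let $a=u$. Each $K_l$ has exactly one nonzero vector vanishing at $u$, and these vectors form the sequence
\[
(e_v+e_1,\ e_1+e_2,\ \dots,\ e_{n-1}+e_n,\ e_n+e_v)\in W_u.
\]
The case $a=v$ is symmetric. If $a\in\{1,\dots,n\}$, put $w^j:=c$, and for $l\neq j$ choose any $w^l\in K_l$ that agrees with $c$ on $N_l\setminus\{u,v\}$. This proves the claim.

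Put $D_a:=\{0,1\}\times W_a$ and define $\psi:\prod_aD_a\to F^0$ by
\[
\psi\bigl((s_a,w_a)_{a\in A}\bigr):=\Bigl(s,\sum_{a}w_a(s)\Bigr).
\]
The $a$-th bit of the sum does not depend on $(s_a,w_a)$, so $\psi$ preserves $\sim_a$. Conversely, let $(s',c')$ be $\sim_a$-related to the displayed point. The vector $c'-\sum_{b\ne a}w_b(s')$ vanishes at $a$, so by the claim it equals $w'(s')$ for some $w'\in W_a$. Replacing $(s_a,w_a)$ by $(s'_a,w')$ gives a preimage of $(s',c')$. Finally, $\psi$ is surjective. Indeed, since $n\ge3$, every point $(s,c)$ has $c_a=0$ for some $a$, and we can use the claim with $w_b=0$ for $b\ne a$.
\end{proof}

\begin{lemma}\label{lem:F1}
The lattice $\Lat(F^1)$ does not belong to $\V$.
\end{lemma}
\begin{proof}
Consider the tree formed by the path $\vx{00}{0},\dots,\vx{00}{n}$, a child $\vx{10}{0}$ of its first node, and a child $\vx{01}{n}$ of its last node. Its box is $\{0,1\}^A$. Label each node $s$ by $(s,0)$. By Theorem~\ref{thm:trees}, it suffices to refute the existence of a spread $Z$.

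For each vertex $s$ and direction $b$, some node has the same $b$-th bit as $s$, and it can be reached from $s$ without using direction $b$. It follows that all members of $Z(s)$ lie over $s$. Call $s$ \emph{null} if $Z(s)=\{(s,0)\}$. The nodes are null. If the neighbour of $s$ in direction $a$ is null, then $c_a=0$ for all $(s,c)\in Z(s)$. The equations of the spaces $K_j$ now show that the following vertices are null, in this order:
\begin{itemize}
\item $\vx{10}{j}$ for $j=1,\dots,n$, using directions $j$ and $u$;
\item $\vx{01}{j}$ for $j=n-1,\dots,0$, using directions $j+1$ and $v$;
\item $\vx{11}{0}$, using directions $u$ and $v$;
\item $\vx{11}{j}$ for $j=1,\dots,n-1$, using directions $j$ and $u$.
\end{itemize}
So every member of $Z(\vx{11}{n})$ has $c_u=c_v=c_n=0$. But $F^1$ has no such point over this vertex.
\end{proof}

\subsection{Sublattices with few generators}

For $1\le i<j\le n$ and $F\in\{F^0,F^1\}$, let $\Lat_{ij}(F)$ consist of the $(\alpha,Y)\in\Lat(F)$ such that $\alpha$ contains both or neither of $i,j$. This is a subalgebra in the extended signature.

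\begin{lemma}\label{lem:iso}
The algebras $\Lat_{ij}(F^0)$ and $\Lat_{ij}(F^1)$ are isomorphic.
\end{lemma}
\begin{proof}
Put $d(\vx{11}{l}):=e_l+e_{l+1}$ for $i\le l<n$, put $d(\vx{11}{n}):=e_n$, and put $d(s):=0$ at all other vertices. Then $\theta(s,c):=(s,c+d(s))$ is a bijection from $F^0$ to $F^1$. If $a\ne i$ and $s,s'$ agree outside $a$, then $d(s)_a=d(s')_a$. So $\theta$ preserves and reflects $\sim_a$ for all $a\ne i$.

Consider the equivalence generated by $\sim_i$ and $\sim_j$, in either frame. By \eqref{eq:move}, each point is equivalent to a point over a vertex with $s_i=0$ and $s_j=1$. Such a vertex has no level, so it carries only one point. Hence two points are equivalent exactly when their vertices agree outside $\{i,j\}$. So $\theta$ preserves and reflects this equivalence too, and $(\alpha,Y)\mapsto(\alpha,\theta(Y))$ is the required isomorphism.
\end{proof}

We can now state the first main result.

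\begin{theorem}\label{thm:nfb}
For each $k\ge1$ there is a finite lattice $L\notin\V$, with interpretations of $\bot,\top,H$, such that every $k$-generated subalgebra of $L$ embeds into a finite relational lattice in the extended signature.
\end{theorem}
\begin{proof}
Let $n:=2^k+1$ and $L:=\Lat(F^1)$. By Lemma~\ref{lem:F1}, $L\notin\V$. Given $x_1,\dots,x_k\in L$, some two columns $i<j$ among $1,\dots,n$ belong to the same sets $\fr(x_l)$. The subalgebra generated by these elements is then contained in $\Lat_{ij}(F^1)$. It embeds into $\Lat(F^0)$ by Lemma~\ref{lem:iso}, and so into a finite relational lattice by Lemmas~\ref{lem:F0} and~\ref{lem:cover}.
\end{proof}

\begin{corollary}\label{cor:nfb}
Fix $k$. Let $\Phi$ be a set of sentences $\forall x_1\dots\forall x_k\,\phi$, with $\phi$ quantifier-free in the extended signature, that hold in all finite relational lattices. Then some valid pure equation does not follow from $\Phi$. In particular, neither $\V$ nor $\V_H$ has a basis in finitely many variables.
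\end{corollary}
\begin{proof}
The algebra $L$ of Theorem~\ref{thm:nfb} satisfies $\Phi$.
\end{proof}

\section{The finite lattices in the variety}
\label{sec:undec}

In this section $A=\{1,2,3\}$. We fix a deterministic Turing machine $\mathcal M$, started on a blank two-way infinite tape.

\subsection{Tiles from a machine}

We need tiles whose placement is forced by local propagation, and we use a standard cellular encoding. Let $\Gamma$ be the set of cell contents, that is, of tape symbols with or without a state. Let $b\in\Gamma$ be the blank symbol, and let $\rho:\Gamma^3\to\Gamma$ give the next content of a cell from the contents of its left neighbour, itself and its right neighbour.

Define a partial binary operation $*$ on the disjoint union $\Sigma:=\{\#\}\cup\Gamma\cup\Gamma^2$. Let $\#*\#$ be the blank symbol with the initial state. For $x,y,z\in\Gamma$ put
\begin{align*}
x*y&:=(x,y), & \#*y&:=(b,y), & x*\#&:=(x,b),\\
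(x,y)*(y,z)&:=\rho(x,y,z), & \#*(y,z)&:=\rho(b,y,z), & (x,y)*\#&:=\rho(x,y,b),
\end{align*}
except that a product in the first line is undefined if an argument carries the halting state. All other products are undefined. For $i,j\ge1$ consider the recurrence
\[
a_{i,0}=a_{0,j}=\#,\qquad a_{i,j}=a_{i-1,j}*a_{i,j-1}.
\]
Between its two end markers, the diagonal $i+j=2k+2$ displays the cells $-k,\dots,k$ after $k$ steps. So all the $a_{i,j}$ are defined if and only if $\mathcal M$ does not halt.

A \emph{tile} is a quadruple of colours (west, south, east, north). Take three new colours $0,\rightarrow,\uparrow$. Let $T$ consist of the \emph{blank}, \emph{origin}, \emph{bottom} and \emph{left} tiles
\[
(0,0,0,0),\qquad(0,0,\rightarrow,\uparrow),\qquad(\rightarrow,0,\rightarrow,\#),\qquad(0,\uparrow,\#,\uparrow),
\]
and of the tiles $(x,y,x*y,x*y)$ for all $x,y\in\Sigma$ with $x*y$ defined. A \emph{tiling} is a map $\Z^2\to T$ in which touching sides have equal colours.

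\begin{lemma}\label{lem:tiles}
If $\mathcal M$ does not halt, some tiling uses both the blank and the origin tile. If $\mathcal M$ halts, then for some $n$ there is no family of nonempty sets $T_{i,j}\subseteq T$, $0\le i,j\le n$, such that
\begin{itemize}
\item $T_{0,0}$ contains only the origin tile;
\item every west colour in $T_{i+1,j}$ is an east colour in $T_{i,j}$;
\item every south colour in $T_{i,j+1}$ is a north colour in $T_{i,j}$.
\end{itemize}
\end{lemma}
\begin{proof}
If $\mathcal M$ does not halt, put the origin tile at $(0,0)$. For $i,j\ge1$, put the bottom tile at $(i,0)$, the left tile at $(0,j)$, and $(a_{i-1,j},a_{i,j-1},a_{i,j},a_{i,j})$ at $(i,j)$. Put the blank tile elsewhere.

For the second statement, note that only the bottom tile has west colour $\rightarrow$, that only the left tile has south colour $\uparrow$, and that a tile is determined by its west and south colours. Given a family $T_{i,j}$, induction on $i+j$ shows that $a_{i,j}$ is defined for $1\le i,j\le n$ and that $T_{i,j}$ contains only the tile just described. If $\mathcal M$ halts, this is impossible for large $n$.
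\end{proof}

\subsection{The frames $F_C$}

Call $C\subseteq T$ \emph{admissible} if it contains the blank and the origin tile. The next definition, and the use of hidden tilings below, are modelled on \cite{HH}.

\begin{definition}
A \emph{$C$-structure} is a set $M$, partitioned into a set of \emph{roots} and two sets $X,Y$, together with
\begin{itemize}
\item relations $G,O_1,O_2$ from roots to $X\cup Y$, with $G\subseteq O_1\cap O_2$;
\item an asymmetric relation $S\subseteq X^2\cup Y^2$;
\item a partial function $\tau$ from $X\times Y$ to $C$.
\end{itemize}
Two elements are \emph{adjacent} if $S$ relates them in some order. Elements $x\in X$ and $y\in Y$ are \emph{linked} to each other if $\tau(x,y)$ is defined and is not blank. For $x,x'\in X$, $y,y'\in Y$ and $w,w'\in X\cup Y$, we require:
\begin{enumerate}
\item[(C1)] If $G(r,x)$ and $G(r,y)$, then $\tau(x,y)$ is defined.
\item[(C2)] If $S(x,x')$, the east colour of $\tau(x,y)$ is the west colour of $\tau(x',y)$. If $S(y,y')$, the north colour of $\tau(x,y)$ is the south colour of $\tau(x,y')$. Each condition applies only when both tiles are defined.
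\item[(C3)] Let $G(r,w)$. If $w'$ is adjacent to $w$, then $O_1(r,w')$. If $w'$ is linked to $w$, then $O_2(r,w')$.
\end{enumerate}
\end{definition}

Each condition involves three elements and passes to induced substructures. The \emph{type} of a tuple in a $C$-structure, repetitions allowed, is the isomorphism type of the substructure on its entries, with the entries marked. Let $F_C$ be the set of all types of triples in $C$-structures. Two types are $\sim_a$-related if they restrict to the same type of pairs when entry $a$ is deleted. The frame $F_C$ is finite, and $\Lat(F_C)$ is computable from $C$.

\begin{proposition}\label{prop:halts}
If $\mathcal M$ halts, then $\Lat(F_C)\notin\V$ for every admissible $C$.
\end{proposition}
\begin{proof}
Take $n$ from Lemma~\ref{lem:tiles}. Consider a root $r$ and the sets $X=\{x_0,\dots,x_n\}$, $Y=\{y_0,\dots,y_n\}$, and $W:=X\cup Y$. Put $G=O_1=O_2=\{r\}\times W$, and let $S$ be the successor relation on $X$ and on $Y$. Let $\tau(x_0,y_0)$ be the origin tile, and leave $\tau$ undefined elsewhere.

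Build a tree with first node $(r,x_0,y_0)$, whose children are $(r,x_0,x_0)$ and $(r,y_0,y_0)$. With $w$ standing for either letter $x,y$, continue by
\begin{gather*}
(r,w_i,w_i)\to(r,w_i,w_{i+1})\to(r,w_{i+1},w_{i+1})\qquad(i<n),\\
(r,w_i,w_i)\to(w_i,w_i,w_i)\qquad(i\le n).
\end{gather*}
Each step creates a new value in the coordinate that it changes. The box is $(\{r\}\cup W)\times W\times W$. Although $\{r\}\cup W$ need not satisfy (C1), the entries of each node do form a $C$-structure. So we can label each node by its type.

Suppose that $Z$ is a spread. For $a<b$, the set of restrictions of members of $Z(p)$ to the entries $a,b$ does not change along the third direction. Denote it by $Z_{ab}(p(a),p(b))$. Let $w,w'\in W$. Because of the nodes $(w,w,w)$ and $(w',w',w')$, the types in $Z_{12}(w,w)$ and in $Z_{23}(w',w')$ have equal entries. Looking at $(w,w,w')$ and at $(w,w',w')$, we obtain
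\[
Z_{23}(w,w')=Z_{13}(w,w')=Z_{12}(w,w').
\]
Denote this set by $Z(w,w')$.

The labels show that $G$ holds in the types of $Z_{12}(r,x_i)$ and $Z_{13}(r,y_j)$, and that $S$ holds in those of $Z(x_i,x_{i+1})$ and $Z(y_j,y_{j+1})$. By (C1) at the point $(r,x_i,y_j)$, every type in $Z(x_i,y_j)$ carries a tile. Let $T_{i,j}$ be the set of these tiles. Then $T_{0,0}$ contains only the origin tile. By (C2) at the points $(x_i,x_{i+1},y_j)$ and $(x_i,y_j,y_{j+1})$, this is a family excluded by Lemma~\ref{lem:tiles}. So there is no spread, and Theorem~\ref{thm:trees} applies.
\end{proof}

\subsection{Embeddings from tilings}

Suppose now that $\mathcal M$ does not halt. Let $C$ be the set of tiles used in the tiling of Lemma~\ref{lem:tiles}, and let $\Omega$ be the set of all tilings with tiles in $C$. For $\omega\in\Omega$ and $\varepsilon\in\Z^2$, let $\omega+\varepsilon$ be the tiling $q\mapsto\omega(q+\varepsilon)$. Every tile of $C$ occurs at $(0,0)$ in some member of $\Omega$. The all-blank tiling belongs to $\Omega$ and is fixed by translations.

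A subset of $X$ or of $Y$ is \emph{graded} if it has a map $h$ to $\Z$ such that $S(w,w')$ implies $h(w')=h(w)+1$. Sets with at most two elements are graded. A graded set stays graded if we add an element adjacent to at most one of its members.

A map $\gamma$ from a subset of $Y$ to $\Omega$ is \emph{coherent} if $S(y,y')$ implies $\gamma(y')=\gamma(y)+(0,1)$. For subsets of $X$ we use $(1,0)$ instead. A graded set has a coherent map with any given value at a given element.

For a root $r$, let $X_r$ and $Y_r$ be the sets of $G$-successors of $r$ in $X$ and in $Y$.

\begin{definition}
A \emph{plan} for a $C$-structure is a map $\pi$ from the domain of $\tau$ to $\Omega$, with $\pi(x,y)(0,0)=\tau(x,y)$, such that:
\begin{enumerate}
\item[(P1)] If $O_1(r,x)$ and $O_2(r,x)$, then $X_r\cup\{x\}$ is graded. If $O_1(r,y)$ and $O_2(r,y)$, then $Y_r\cup\{y\}$ is graded.
\item[(P2)] If $O_1(r,x)$, there is a coherent $\gamma_{r,x}:Y_r\to\Omega$ that agrees with $\pi(x,-)$ wherever both are defined. If $O_1(r,y)$, there is a coherent $\gamma_{r,y}:X_r\to\Omega$ that agrees with $\pi(-,y)$ wherever both are defined.
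\end{enumerate}
\end{definition}

Since $G\subseteq O_1\cap O_2$, condition (P1) implies that $X_r$ and $Y_r$ are graded.

\begin{lemma}\label{lem:extend}
Let $M$ be a finite $C$-structure with a plan, and let $U\subseteq M$ have at most two elements. Let $U'=U\cup\{z\}$, with $z\notin M$, be a $C$-structure that agrees with $M$ on $U$. Then there is a $C$-structure on $M\cup\{z\}$ that has a plan and induces both $M$ and $U'$.
\end{lemma}
\begin{proof}
We keep the data of $M$ and of $U'$, and the old plan. Neither $G$ nor $S$ will relate $z$ to an element of $M\setminus U$. Once $\tau$ has been extended, $O_1$ and $O_2$ will relate $z$ and elements of $M\setminus U$ exactly where (C3) demands it.

\emph{Suppose that $z$ is a root.} No tile is added. As $X_z\cup Y_z\subseteq U$, each new instance of (C1) or (C3) either lies in $U'$ or holds by construction. For (P1), let $O_2(z,y)$. Either $y\in U$, or $y$ is linked to an element of $X_z\subseteq U$. In both cases $Y_z\cup\{y\}$ has at most two elements. For (P2), let $O_1(z,x)$. Either $x\in U$, or $x$ is adjacent to an element of $X_z\subseteq U$. So $Y_z$ has at most one element, and every map on it is coherent. The other halves of (P1) and (P2) are symmetric.

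\emph{Suppose that $z\in X$}; the case $z\in Y$ is symmetric. Let $N$ consist of the $y\in U$ for which $U'$ defines $\tau(z,y)$, together with all elements of the sets $Y_r$ with $G(r,z)$. We define $\pi(z,y)$, and hence $\tau(z,y)$, exactly for $y\in N$. This ensures (C1). It adds no tile inside $U'$, because $U'$ satisfies (C1). There are four cases.
\begin{enumerate}
\item There is no $r$ with $G(r,z)$. Then $N\subseteq U$. Choose any tilings $\pi(z,y)$ having at $(0,0)$ the tiles given by $U'$.

\item $U=\{r,x_0\}$, with $G(r,z)$ and $x_0$ adjacent to $z$. Then $N=Y_r$, and $O_1(r,x_0)$ holds by (C3) in $U'$. Put $\varepsilon:=(1,0)$ if $S(x_0,z)$, and $\varepsilon:=(-1,0)$ otherwise. Define $\pi(z,y):=\gamma_{r,x_0}(y)+\varepsilon$. Then
\begin{equation}\label{eq:shift}
\pi(z,y)=\pi(x_0,y)+\varepsilon\quad\text{whenever both sides are defined.}
\end{equation}

\item $U=\{r,y_0\}$, with $G(r,z)$ and $y_0$ linked to $z$. Then $N=Y_r\cup\{y_0\}$, and $O_2(r,y_0)$ holds by (C3) in $U'$. If $y_0$ is adjacent to an element of $Y_r$, then also $O_1(r,y_0)$, so $N$ is graded by (P1). Otherwise $N$ is graded because $Y_r$ is. Let $\pi(z,-)$ be a coherent map on $N$ that yields the given tile $\tau(z,y_0)$.

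\item None of the above. Then $z$ is neither adjacent nor linked to anything in $U'$. Let $\pi(z,y)$ be the all-blank tiling for all $y\in N$.
\end{enumerate}

\emph{Condition} (C2). In case 1 all new instances lie in $U'$. In the other cases $\pi(z,-)$ is coherent on $N$, which gives the vertical condition. New horizontal instances arise only in case 2, and they hold by \eqref{eq:shift}.

\emph{Condition} (C3). Consider an instance $(r,w,w')$ with $z\in\{w,w'\}$. If $r\notin U$, then $w'=z$ and the instance holds by construction. If all three elements are in $U'$, it holds there. Otherwise $r\in U$ and $z$ is linked to some $y\notin U$, with $\{w,w'\}=\{z,y\}$. We are then in case 2 or 3, so that $G(r,z)$ and $G(r,y)$, and we use $G\subseteq O_2$.

\emph{Condition} (P1). Only the sets $X_r\cup\{x\}$ that contain $z$ need checking. Such a set is graded once $z$ is removed, and we have $O_2(r,z)$. So $r\in U$ or $z$ is linked to some element. In both cases $U\not\subseteq X$. Hence $z$ is adjacent to at most one element, and the set is graded.

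\emph{Condition} (P2), \emph{for a new pair with $O_1(r',z)$.} Either $r'\in U$, or $G(r',x)$ for some $x$ adjacent to $z$. In case 1 this gives $U\not\subseteq Y$, so $|N|\le1$, and $\gamma_{r',z}$ exists because $Y_{r'}$ is graded. In case 3 we have $r'=r$ and we restrict $\pi(z,-)$. In case 4 we take the constant all-blank map. In case 2 we take $\gamma_{r',z}:=\gamma_{r',x_0}+\varepsilon$. For $r'=r$ this is $\pi(z,-)$. Otherwise $G(r',x_0)$, so $\pi(x_0,-)$ is defined on all of $Y_{r'}$ by (C1), and \eqref{eq:shift} gives the required agreement.

\emph{Condition} (P2), \emph{for the old pairs.} The only maps affected are the $\gamma_{r,y}$ with $G(r,z)$, which must be extended to $z$. If $z$ is adjacent to no element of $X_r$, use $\pi(z,y)$ if it is defined, and any tiling otherwise. If $z$ is adjacent to an element of $X_r$, we are in case 2 with $x_0\in X_r$, and we use $\gamma_{r,y}(x_0)+\varepsilon$. When $\pi(z,y)$ is defined we have $y\in Y_r$, so $\pi(x_0,y)$ is defined, and \eqref{eq:shift} again gives agreement.
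\end{proof}

\begin{proposition}\label{prop:runs}
If $\mathcal M$ does not halt, then $\Lat(F_C)$ embeds into $\R(\N,\{1,2,3\})$ for some admissible $C$.
\end{proposition}
\begin{proof}
Take $C$ as above. Start from the empty structure and apply Lemma~\ref{lem:extend} repeatedly, treating each pair $(U,U')$, up to the name of $z$, at some stage. The union is a countable $C$-structure $M$ that realizes every one-point extension of each substructure with at most two elements.

Consider the map $M^3\to F_C$ sending a triple to its type. It is surjective, since the entries of a type can be realized one after the other. It maps each $\sim_a$-class onto a $\sim_a$-class, since entry $a$ can be realized over the other two. Now apply Lemma~\ref{lem:cover}.
\end{proof}

Propositions~\ref{prop:halts} and~\ref{prop:runs} together give the second main result.

\begin{theorem}\label{thm:undec}
Let $\mathcal K\subseteq\V$ be a class that contains every finite lattice embeddable into $\R(\N,\{1,2,3\})$. It is undecidable whether a finite lattice belongs to $\mathcal K$. In particular, this holds for $\mathcal K=\V$.
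\end{theorem}
\begin{proof}
The machine $\mathcal M$ runs forever if and only if $\Lat(F_C)\in\mathcal K$ for one of the finitely many admissible sets $C$.
\end{proof}

\begin{corollary}\label{cor:three}
If $D$ is infinite and $B$ has at least three elements, then no variety between the one generated by $\R(D,B)$ and $\V$ has a finite basis.
\end{corollary}
\begin{proof}
We may suppose that $A=\{1,2,3\}\subseteq B$. A surjection $D\to\N$, together with restriction to $A$, gives a map $\psi:D^B\to\N^A$. As in Lemma~\ref{lem:cover}, $(\alpha,Y)\mapsto(\alpha,\psi^{-1}(Y))$ embeds the pure lattice $\R(\N,A)$ into $\R(D,B)$. So Theorem~\ref{thm:undec} applies to the variety.
\end{proof}

\section{A complete axiomatization}
\label{sec:basis}

We now work in the extended signature and write $x^\circ$ for $x\land H$. In a relational lattice, $x^\circ=(\fr(x),\emptyset)$. We identify an element that has no rows with its set of free columns.

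\subsection{The axioms}

A \emph{shape on $m$ leaves} is a term built from $x_1,\dots,x_m$, each used exactly once, by the operations $\sigma\land\sigma'$ and $\sigma\vee y_e^\circ$. Each use of the second operation has its own variable $y_e$ and is called an \emph{edge} $e$. For $0\le i,j\le m$, this edge \emph{separates} $i$ and $j$ if exactly one of $x_i,x_j$ occurs in its argument $\sigma$. Here $x_0$ is understood to occur nowhere. For a shape $\sigma$ put
\[
d_\sigma(i,j):=\bigvee\{y_e^\circ\mid e\text{ separates $i$ and $j$ in }\sigma\},
\]
the empty join being $\bot$.

Our axioms are the laws of bounded lattices and the following:
\begin{align}
x^\circ\land(y\vee z)&=(x^\circ\land y)\vee(x^\circ\land z),\tag{A1}\\
x\land(y\vee z)&=(x\land(y\vee z^\circ))\vee(x\land(z\vee y^\circ)),\tag{A2}\\
\tau^\sigma&\le\sigma.\tag{A3}
\end{align}
Equations (A1) and (A2) come from \cite{LMH}. In (A3), $\tau$ and $\sigma$ range over shapes on the same leaves, and $\tau^\sigma$ is obtained from $\tau$ by substituting, for the variable of each edge $e$, the term
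\[
\bigwedge\{d_\sigma(i,j)\mid e\text{ separates $i$ and $j$ in }\tau\}.
\]
So (A3) allows a term to be rearranged along any other tree, provided that no distance decreases. It is an equational form of the injectivity of the spaces $(D^A,\delta)$ used in \cite{San17,San18}. We write $\vdash$ for derivability from these axioms in equational logic.

\begin{lemma}\label{lem:shape}
Evaluate a shape $\sigma$ in $\R(D,A)$. Then
\[
\fr(\sigma)=\bigcap_{i\ge1}\bigl(\fr(x_i)\cup d_\sigma(0,i)\bigr).
\]
Moreover, $f_0$ is a row of $\sigma$ if and only if there are rows $f_i$ of $x_i$, $1\le i\le m$, with $\delta(f_i,f_j)\subseteq d_\sigma(i,j)$ for all $0\le i,j\le m$.
\end{lemma}
\begin{proof}
The first statement follows by distributivity. For the second, draw $\sigma$ as a rooted tree in the sense of graph theory: $x_i$ is a vertex marked $i$, a meet identifies two roots, and an edge $e$ attaches a new root. Mark the final root by $0$. The edges separating $i$ and $j$ are those on the path between the two marks.

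By Lemma~\ref{lem:join}, $f_0$ is a row of $\sigma$ exactly when we can place functions at the vertices, with $f_0$ at the root and a row $f_i$ of $x_i$ at mark $i$, so that the two ends of each edge $e$ agree outside $\fr(y_e)$. Such a placement gives the stated inclusions. Conversely, let the $f_i$ satisfy these inclusions and fix $a\in A$. Delete the edges with $a\in\fr(y_e)$. All marks $i$ in one component have the same value $f_i(a)$. Use it as the $a$-th coordinate throughout the component, and use a constant in each component without marks. This gives a placement.
\end{proof}

\begin{proposition}\label{prop:sound}
The axioms are valid.
\end{proposition}
\begin{proof}
The two sides of (A1) have the same free columns and no rows. In (A2), the elements $y\vee z^\circ$ and $z\vee y^\circ$ have the same free columns, and their join is $y\vee z$. By Lemma~\ref{lem:join}, (A2) reduces to distributivity of sets. In (A3), each distance in $\tau^\sigma$ is contained in the corresponding distance in $\sigma$, so Lemma~\ref{lem:shape} applies.
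\end{proof}

\subsection{Completeness}

Fix a finite set $\mathcal X$ of variables. All terms below have their variables in $\mathcal X$. Let $A$ be the powerset of $\mathcal X$. Call a valuation $\nu$ in $\R(D,A)$ \emph{generic} if $\fr(\nu(x))=\{a\in A\mid x\in a\}$ for all $x\in\mathcal X$.

\begin{lemma}\label{lem:headers}
If $t^\circ\le s^\circ$ holds under some generic valuation, then $\vdash t^\circ\le s^\circ$.
\end{lemma}
\begin{proof}
In a model of (A1), the interval $[\bot,H]$ is distributive and $x\mapsto x^\circ$ is a lattice homomorphism onto it, sending both $H$ and $\top$ to its top. So it suffices that $t\le s$ hold in the two-element lattice, with $H$ read as $\top$. The columns $a\in A$ enumerate the valuations in that lattice.
\end{proof}

A \emph{basic term} is a substitution instance of a shape in which each leaf is replaced by a variable or a constant. The edge variables may be replaced by any terms. Its distances are the corresponding instances of the terms $d_\sigma(i,j)$. Each distance is provably below $H$, so Lemma~\ref{lem:headers} applies to inclusions between distances.

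\begin{lemma}\label{lem:normal}
For each term $t$ there are basic terms $t_1,\dots,t_r$ with $\vdash t=\bigvee_kt_k$ and $\vdash t_k^\circ=t^\circ$ for all $k$.
\end{lemma}
\begin{proof}
Variables and constants are basic. Suppose that $t_k$ and $s_l$ have been found for $t$ and $s$. For $t\vee s$, take the terms $t_k\vee s^\circ$ and $s_l\vee t^\circ$. For $t\land s$, take the terms $t_k\land s_l$. This is correct because (A2) becomes the distributive law when $y^\circ=z^\circ$.
\end{proof}

\begin{theorem}\label{thm:basis}
The laws of bounded lattices, together with \textup{(A1)}, \textup{(A2)} and \textup{(A3)}, form a basis of $\V_H$. In particular, they derive every valid pure equation.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:sound}, it remains to derive a valid inclusion $t\le s$. We have $\vdash t^\circ\le s^\circ$ by Lemma~\ref{lem:headers}. Decompose $t$ and $s$ by Lemma~\ref{lem:normal}, and let $\tau$ be one of the basic terms for $t$. We show that $\vdash\tau\le s$.

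If some leaf of $\tau$ is $\bot$ or $H$, then $\vdash\tau\le H$, and so $\vdash\tau=t^\circ\le s^\circ\le s$. Otherwise, replacing $\tau$ by $\tau\land\top$, we may suppose that its leaves $u_1,\dots,u_m$ are variables or $\top$, and that $\top$ is among them.

We build a generic valuation $\nu$ with $D:=\{0,\dots,m\}$. The values of distances are the same under all generic valuations, so we may regard them as subsets of $A$. For each $a\in A$, the condition $a\notin d_\tau(i,j)$ defines an equivalence relation on $D$. Let $f_i(a)$ be the least element equivalent to $i$. Then $\delta(f_i,f_j)=d_\tau(i,j)$. Let $\nu(x)$ be the least element that has the required free columns and has $f_i$ as a row whenever $u_i=x$.

By Lemma~\ref{lem:shape}, $f_0$ is a row of $\tau$ under $\nu$, and hence of $s$. By Lemma~\ref{lem:join} it is a row of one of the basic terms $\sigma$ for $s$. Let $w_1,\dots,w_n$ be the leaves of $\sigma$. Replacing each $w_j$ by the provably equal term $w_j\vee w_j^\circ$, we may suppose that $\fr(w_j)\subseteq d_\sigma(j,l)$ for all $l\ne j$.

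Lemma~\ref{lem:shape} gives rows $g_j$ of $w_j$ with $\delta(g_j,g_l)\subseteq d_\sigma(j,l)$, where $g_0:=f_0$. In particular, each $w_j$ is a variable or $\top$. These inclusions survive any change of $g_j$ on $\fr(w_j)$. By the definition of $\nu$, and because $\top$ is a leaf of $\tau$, we may therefore take $g_j=f_{\phi(j)}$ with $u_{\phi(j)}=w_j$. Put $\phi(0):=0$. Lemma~\ref{lem:headers} now yields
\begin{equation}\label{eq:dist}
\vdash d_\tau(\phi(j),\phi(l))\le d_\sigma(j,l)\qquad(0\le j,l\le n).
\end{equation}

Replace leaf $i$ of $\tau$ by the meet of the $w_j$ with $\phi(j)=i$. If there are none, replace it by $\top$ and remove this occurrence using $\top\land x=x$ and $\top\vee x=\top$. We obtain a basic term $\tau'$ with leaves $w_1,\dots,w_n$ such that
\[
\vdash\tau\le\tau'\qquad\text{and}\qquad\vdash d_{\tau'}(j,l)=d_\tau(\phi(j),\phi(l)).
\]
By \eqref{eq:dist}, the term joined at an edge of $\tau'$ is provably below $d_\sigma(j,l)$ whenever this edge separates $j$ and $l$. Monotonicity and a substitution instance of (A3) give $\vdash\tau'\le\sigma$. Hence $\vdash\tau\le s$.
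\end{proof}

\section{Conclusions}
\label{sec:concl}

The valid equations of the natural join and the inner union have a simple complete axiomatization, but its schema cannot be replaced by finitely many equations or quasiequations. Moreover, although each equation can be tested for validity \cite{San18}, a finite lattice cannot be tested against all the valid ones.

Some questions remain. Our derivations of pure equations pass through the constant $H$, and we do not know an equally transparent basis within the pure signature. Corollary~\ref{cor:three} leaves open the case of two columns. For a fixed finite number of columns, at least three, it excludes a finite basis but not an infinite basis in finitely many variables. Finally, the embeddings of Proposition~\ref{prop:runs} use infinitely many values. It would be interesting to know whether the lattices embeddable into \emph{finite} relational lattices can be recursively separated from the finite lattices outside $\V$.

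\end{document}
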